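# Optimal out-of-distribution generalization bounds, and time-uniform 1/n rates for Langevin dynamics and SGLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yu, Wang and Liao bound the out-of-distribution generalization gap by interpolating between an integral probability metric and an $f$-divergence, and apply the result to stochastic gradient Langevin dynamics (SGLD). We sharpen their main theorem, under the same hypotheses, to a bound that is exact for compact convex loss classes. We then determine the worst-case gap of the Langevin diffusion over all training times and dimensions. At inverse temperature $\beta\ge\beta_0$ it has order $\min\{1,\sqrt{\beta/n},\beta^{3/2}/n\}$. For regularized SGLD with square-summable steps we prove a time-uniform $O(1/n)$ bound that is polynomial in $\beta$. No convexity or mixing assumption is used.

## 1. Setting and previous results

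An algorithm maps $S=(Z_1,\dots,Z_n)\sim\nu^{\otimes n}$ to $W$, and the test distribution is $\mu$. Let $P_i$ be the law of $(W,Z_i)$, and put
$$P=\frac1n\sum_iP_i,\qquad \bar\ell(w,z)=\mathbb E_\mu\ell(w,Z)-\ell(w,z),\qquad \mathrm{gen}=\int\bar\ell\,dP .$$
Throughout, $c,C>0$ denote universal constants.

### The general bound

Fix $Q=Q_W\otimes\mu$, a function class $\Gamma$, an $f$-divergence, and a convex $\psi\ge0$ on $[0,b)$ with $\psi(0)=\psi'(0)=0$. Write
$$\|\rho\|_\Gamma=\sup_{g\in\Gamma}\int g\,d\rho,\qquad \Lambda(g)=\sup_\omega\Big\{\int g\,d\omega-D_f(\omega\|Q)\Big\},$$
$$\mathrm{cost}(\omega)=(\psi^*)^{-1}\big(D_f(\omega\|Q)\big)=\inf_{0<t<b}\frac{D_f(\omega\|Q)+\psi(t)}t .$$
Here $\omega$ is a probability measure, and $\Lambda$ is the generalized cumulant generating function in its dual form. Infima and suprema range over measures for which the integrals exist.

Call $g$ *admissible* if $g\in\Gamma$, $\mathbb E_\mu g(w,Z)=0$ for all $w$, and $\Lambda(tg)\le\psi(t)$ on $(0,b)$. The main theorem of [1], which builds on [2,3], states that for admissible $\bar\ell$,
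$$\mathrm{gen}\le B_0:=\frac1n\sum_i\inf_\omega\{\|P_i-\omega\|_\Gamma+\mathrm{cost}(\omega)\}.$$
Known refinements of such bounds include averaging the $P_i$ first [4], Orlicz-type bounds with an additive constant [5], and sharp bounds for events or for a prescribed value of $\int g\,dQ$ [6,7].

### Langevin algorithms

Let $\tilde\ell\in[0,1]$ be a training loss, possibly equal to $\ell$, and let $R$ be a smooth regularizer. Put $V_j=R+\beta\tilde\ell(\cdot,Z_j)$ and $V_S=\frac1n\sum_jV_j$. After rescaling time, the Langevin diffusion is
$$dW_t=-\nabla V_S(W_t)\,dt+\sqrt2\,dB_t,\qquad W_0\sim\gamma=e^{-R}dw,\tag{LD}$$
where $\gamma$ is a probability measure. It runs on $\mathbb R^d$, or on a box with reflection and constant $R$. Weight decay with the matching Gaussian initialization is a special case. SGLD on $\mathbb R^d$ is
$$W_k=W_{k-1}-\frac{\eta_k}\beta\nabla V_{U_k}(W_{k-1})+\sqrt{2\eta_k/\beta}\,\xi_k,\qquad 1\le k\le N,$$
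with independent uniform indices $U_k$ and standard Gaussian vectors $\xi_k$.

Let $\mathrm{stab}$ be the largest total variation distance between the output laws for two samples differing in one point. If $\mu=\nu$ and $W^{(i)}$ is trained with $Z_i$ resampled, then [8]
$$\mathrm{gen}=\frac1n\sum_i\mathbb E[\ell(W^{(i)},Z_i)-\ell(W,Z_i)].\tag1$$
Hence, for any $\mu$ and any $\ell\in[0,1]$,
$$|\mathrm{gen}|\le\mathrm{TV}(\nu,\mu)+\mathrm{stab}.\tag2$$

The best previous in-distribution bounds known to us for bounded nonconvex losses are listed below. Here $L$ is the Lipschitz constant and $\tau=\sum_k\eta_k$.

| Algorithm | Bound | Source |
|---|---|---|
| SGLD | $O(L\sqrt{\beta\tau/n})$ | [1] |
| SGLD, small steps | $O(L\sqrt{\beta\tau}/n)$ | Mou et al. [9] |
| (LD), weight decay $\lambda$, all times | $O(e^{4\beta}L\sqrt{\beta/\lambda}/n)$ | Li, Luo, Qiao [10] |
| (LD), all times | $\sqrt{\beta/(2n)}$ | Harel et al. [11], with [12] |
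| Gibbs limit $t=\infty$ | $\beta/(2n)$ | [12] |

Time-uniform SGLD bounds such as [13,14] involve a contraction or log-Sobolev constant, which can be exponential in $\beta$.

## 2. New results

Define
$$B_*=\inf\Big\{\Big\|P-\zeta\otimes\mu-\sum_ka_k\omega_k\Big\|_\Gamma+\sum_ka_k\,\mathrm{cost}(\omega_k)\Big\}.$$
The infimum is over finite signed measures $\zeta$ and finite families of weights $a_k\ge0$ and probability measures $\omega_k$.

**Theorem 1 (optimal form of the main theorem of [1]).** Fix the algorithm, $\nu$ and $\mu$.

(a) If $\bar\ell$ is admissible, then $\mathrm{gen}\le B_*\le B_0$. If moreover $\Gamma$ is convex and compact in the supremum norm, then $B_*$ equals the supremum of $\mathrm{gen}$ over admissible losses.

(b) For the KL divergence, $\psi(t)=t^2/2$ and every $0<\varepsilon\le1/15$, there is an instance with $B_0\ge\sqrt\varepsilon$ and $B_*\le2\varepsilon\sqrt{\log(1/\varepsilon)}$.

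(c) Suppose the densities $r_w=dP_{Z|W=w}/d\mu$ exist. Put $J(u)=J(1-u)=u\sqrt{2\log(1/u)}$ for $u\le1/2$, and
$$\mathcal J=\mathbb E_W\int_0^\infty J\big(\mu(r_W>s)\big)\,ds .$$
Over losses that are $\sigma$-sub-Gaussian under $\mu$ for every $w$,
$$\tfrac23\sigma\mathcal J\le\sup\mathrm{gen}\le\sigma\mathcal J .$$

Theorem 1 follows from convex duality and rearrangement. In the exact case, any further gain must use more information about the loss or evaluate the bound for a specific algorithm. The next three theorems concern Langevin algorithms and take most of the work.

**Theorem 2.** For (LD) and all $t,d,n,\beta$,
$$\mathrm{stab}\le\frac\beta n\Big(1+\frac32\sqrt{1+\beta}\Big).$$

**Theorem 3.** There is a universal $\beta_0$ with the following property. For all $\beta\ge\beta_0$ and $n\ge1$ there are a box, a finite data space with $\mu=\nu$, a smooth $\tilde\ell\in[0,1]$, a loss $\ell\in\{0,1\}$ and a time $t$ at which (LD) has
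$$\mathrm{gen}\ge c\min\{1,\sqrt{\beta/n},\beta^{3/2}/n\}.$$

Together with [11], these theorems determine the worst-case rate up to a constant. In particular, for $n\ge\beta^2$ the gap at a finite time can exceed the Gibbs bound by a factor of order $\sqrt\beta$.

**Theorem 4.** Let $\beta\ge1$. Suppose $R/\beta$ and all $\tilde\ell(\cdot,z)$ are $C^2$, with gradient norm at most $L$ and Hessian operator norm at most $M$. Suppose the steps are nonincreasing and $\eta_1(\beta L^2+Md)\le1$. Put
$$q=(\beta^2L^4+M^2d)\sum_{k\le N}\eta_k^2 .$$

(a) If $e^{-R}$ is a probability density and $W_0\sim e^{-R}$, the last SGLD iterate has $\mathrm{stab}\le C\beta(\beta+q)/n$.

(b) If $R=0$, as in [1], and $W_0$ is independent of the data, then
$$\mathrm{stab}\le\frac{C\beta}n\big(\beta+q+d\log(1+\tau/\eta_1)\big).$$

By (2), Theorems 2 and 4 are out-of-distribution bounds. For $\eta_k=\eta_1k^{-\alpha}$ with $1/2<\alpha<1$ and the other parameters fixed, [9] gives $O(N^{(1-\alpha)/2}/n)$. Theorem 4 gives $O(1/n)$ in (a) and $O(\log N/n)$ in (b).

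**Scope.** Theorem 3 uses different training and evaluation losses, as allowed in [11]. Theorem 4 requires smoothness, which [1,9] do not. It covers regularizers such as $\lambda\sqrt{1+|w|^2}+\text{const}$, but not quadratic ones. We do not claim that its power of $\beta$ is sharp.

## 3. Proof of Theorem 1

**(a)** By the definitions, $\Lambda(tg)\le\psi(t)$ for all $t\in(0,b)$ if and only if $\int g\,d\omega\le\mathrm{cost}(\omega)$ for all $\omega$. Consider
$$\Phi(g;\zeta,a)=\int g\,dP-\int g\,d(\zeta\otimes\mu)+\sum_\omega a(\omega)\Big(\mathrm{cost}(\omega)-\int g\,d\omega\Big),$$
where $a\ge0$ is finitely supported on measures of finite cost. Then $B_*=\inf_{\zeta,a}\sup_{g\in\Gamma}\Phi$.

For admissible $g$ we have $\Phi\ge\int g\,dP$, so $\mathrm{gen}\le B_*$. Taking $\zeta=0$ and $n$ weights equal to $1/n$ gives $B_*\le B_0$, by subadditivity of $\|\cdot\|_\Gamma$.

The function $\Phi$ is affine and continuous in $g$, and affine in $(\zeta,a)$. For compact convex $\Gamma$, Kneser's minimax theorem therefore gives $B_*=\sup_g\inf_{\zeta,a}\Phi$. The inner infimum is $\int g\,dP$ if $g$ is admissible. Otherwise it is $-\infty$, by scaling a violated constraint. Finally, each admissible $g$ equals $\bar\ell$ for the loss $\ell=\|g\|_\infty-g$.

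**(b)** Let $W$ be constant and $Z\in\{0,1\}$. Take $\mu(1)=\varepsilon^2$, $\nu=(1-\varepsilon)\mu+\varepsilon\delta_1$ and $\Gamma=\{|g|\le\varepsilon^{-1/2}\}$. Then
$$B_*\le\varepsilon\,\mathrm{cost}(\delta_1)=2\varepsilon\sqrt{\log(1/\varepsilon)}.$$
Let $x=\omega(1)$. If $x\le\varepsilon/2$, then $\|\nu-\omega\|_\Gamma\ge\sqrt\varepsilon$. Otherwise $D_{\rm KL}(\omega\|\mu)\ge x\log\frac{x}{e\varepsilon^2}\ge\varepsilon/2$, so $\mathrm{cost}(\omega)\ge\sqrt\varepsilon$.

**(c)** Let $g$ be centered and $\sigma$-sub-Gaussian, and let $\mu(A)=u$. Jensen's inequality gives $t\,\mathbb E[g\mid A]\le\log(1/u)+\sigma^2t^2/2$. Optimize in $t$, and apply the same argument to $-g$ and $A^c$. This gives $\int_Ag\,d\mu\le\sigma J(u)$. The upper bound follows from
$$\mathrm{gen}=\mathbb E_W\int_0^\infty\int_{\{r_W>s\}}\bar\ell(W,z)\,\mu(dz)\,ds .$$

For the lower bound, use the randomized quantile transform to couple $Z\sim\mu$ with $X\sim N(0,1)$ so that $r_w(Z)$ is a nondecreasing function of $X$. Let $X_K$ be $X$ clipped to $[-K,K]$, and put $\bar\ell(w,z)=\sigma\mathbb E[X_K\mid Z=z]$. This function is bounded and centered, and it is $\sigma$-sub-Gaussian by Jensen's inequality.

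Let $u=\min\{\mu(r_w>s),\mu(r_w\le s)\}$, and define $x\ge0$ by $\mathbb P(X>x)=u$. As $K\to\infty$, the innermost integral above increases to $\sigma\phi(x)$, where $\phi$ is the normal density. It remains to show $J(u)\le\frac32\phi(x)$. With $\lambda(x)=\phi(x)/\mathbb P(X>x)$, this says
$$2\log(1/u)\le\tfrac94\lambda(x)^2 .$$
It holds at $x=0$. The derivatives of the two sides are $2\lambda$ and $\frac92\lambda\lambda'$. The normal hazard rate $\lambda$ is convex [15], so $\lambda'\ge\lambda'(0)=2/\pi>4/9$. Thus it holds for all $x\ge0$. ∎

## 4. Two analytic lemmas

Both lemmas use classical arguments. We include them because their constants must be universal. For earlier work on the stability of diffusion semigroups under changes of coefficients, see [16].

Let $V$ be real, measurable and locally bounded on $\mathbb R^d$ or on a box. From now on $\pi=e^{-V}dw$, $\|\cdot\|$ is the norm of $L^2(\pi)$, and $\mathbb H=\{u:\|u\|+\|\nabla u\|<\infty\}$. For bounded, possibly complex $g$, define $\mathcal L^g$ by
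$$\int(\mathcal L^gu)\,\bar v\,e^{-g}d\pi=-\int\nabla u\cdot\nabla\bar v\,e^{-g}d\pi\qquad\text{for all }v\in\mathbb H .$$
For real $g$, this generates the symmetric Markov semigroup $T_t^g$ of the Langevin diffusion with potential $V+g$. For nonsmooth potentials we take this as the definition of the diffusion.

**Lemma 5.** (i) If $\|g\|_\infty\le1/4$, then $\mathcal L^g$ generates a semigroup satisfying
$$\|T^g_t\varphi\|+\sqrt t\,\|\nabla T^g_t\varphi\|\le C\|\varphi\| .$$
For any bounded $g$, the map $\theta\mapsto T_t^{\theta g}$ is holomorphic on $|\theta|\,\|g\|_\infty<1/4$.

(ii) If real, uniformly bounded $g_k$ converge to $g$ almost everywhere, then $T_t^{g_k}\to T_t^g$ strongly.

*Proof.* For $\lambda\ne0$ with $|\arg\lambda|\le2$, put $\mathfrak a(u,v)=\int(\lambda u\bar v+\nabla u\cdot\nabla\bar v)e^{-g}d\pi$. Then
$$\mathrm{Re}\big(e^{-i\arg\lambda/2}\mathfrak a(u,u)\big)\ge e^{-1/4}\cos(5/4)\,\big(|\lambda|\|u\|^2+\|\nabla u\|^2\big).$$
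By Lax–Milgram, $u=(\lambda-\mathcal L^g)^{-1}\varphi$ exists and depends holomorphically on $g$. It satisfies $|\lambda|\|u\|+|\lambda|^{1/2}\|\nabla u\|\le C\|\varphi\|$. The Dunford integral over the boundary of $\{|\arg\lambda|\le2,\ |\lambda|\ge1/t\}$ gives (i).

For (ii), take $\lambda=1$ and let $u_k,u$ be the corresponding solutions. Then
$$\mathfrak a_k(u_k-u,v)=\int\big((\varphi-u)\bar v-\nabla u\cdot\nabla\bar v\big)(e^{-g_k}-e^{-g})\,d\pi .$$
Take $v=u_k-u$. Cauchy–Schwarz and dominated convergence give $u_k\to u$. The semigroups are uniformly bounded, so the Trotter–Kato theorem applies. ∎

**Lemma 6.** Let $F$ be holomorphic on $|\theta|<r$, with $|F|\le K$ there and $|F|\le m$ on $(-r,r)$. Then
$$|F'(0)|\le\frac{Cm}r\big(1+\log_+(K/m)\big).$$

*Proof.* Rescale to $r=1$, and let $k=\max\{1,\lceil\log_2(K/m)\rceil\}$. By Cauchy's estimates, the Taylor polynomial of degree $k$ is within $K2^{-k}\le m$ of $F$ on $[-\frac12,\frac12]$. By Bernstein's inequality, its derivative at $0$ has modulus at most $4km$. ∎

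## 5. Proof of Theorem 2

We use a theorem of Liskevich and Perelmuter [17]. For $1<p<\infty$, a symmetric Markov semigroup extends to a holomorphic contraction semigroup on $L^p$ in the sector $|\arg z|<\arccos|1-2/p|$. Cauchy's estimate then gives
$$\|\partial_sT_s\|_{p\to p}\le\kappa_p/s,\qquad\kappa_p=\frac p{2\sqrt{p-1}}=\kappa_{p'},\tag3$$
where $p'$ is the conjugate exponent.

For neighboring samples put $g=V_{S'}-V_S$, so that $\delta:=\|g\|_\infty\le\beta/n$. Let $V$ be any point of the segment from $V_S$ to $V_{S'}$. For real $|\varphi|\le1/2$ put $F(\theta)=\int T_t^{\theta g}\varphi\,d\gamma$, which is differentiable by Lemma 5. It suffices to prove
$$|F'(0)|\le\delta\big(1+\tfrac32\sqrt{1+\beta}\big)\tag4$$
and integrate along the segment.

**An exact identity.** Normalize $\pi$ to a probability measure. Since $0\le V-R\le\beta$, the density $u_0=d\gamma/d\pi$ lies in $[e^{-\beta},e^\beta]$. For real $\theta$ put
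$$u_s=T_s^0u_0,\qquad v^\theta_s=T^{\theta g}_{t-s}\varphi .$$
Then $e^{-\beta}\le u\le e^\beta$, $\int u_s\,d\pi=1$ and $|v^\theta|\le1/2$. The quantity $\int u_sv_s^\theta\,d\pi$ equals $F(\theta)$ at $s=0$ and $F(0)$ at $s=t$. With dots denoting $\partial_s$,
$$\int\dot u\,v^\theta d\pi=-\int\nabla u\cdot\nabla v^\theta d\pi,\qquad\int u\,\dot v^\theta e^{-\theta g}d\pi=\int\nabla u\cdot\nabla v^\theta e^{-\theta g}d\pi .$$
Let $g_\theta=(1-e^{-\theta g})/\theta$, which tends uniformly to $g$ as $\theta\to0$. Differentiating $\int u_sv_s^\theta\,d\pi$ in $s$ gives
$$\frac{F(\theta)-F(0)}\theta=\int_0^t\!\!\int g_\theta\nabla u\cdot\nabla v^\theta\,d\pi\,ds-\int_0^t\!\!\int g_\theta\,u\,\dot v^\theta\,d\pi\,ds.\tag5$$
The last integral is improper at $s=t$.

**The second term of (5).** Take $p=2\beta+2$. Then $\kappa_p\le\sqrt{1+\beta}$ and $\|u_s\|_{p'}\le\|u_0\|_{p'}\le e^{\beta/p}\le\sqrt e$.

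On $[0,t/2]$, use Hölder's inequality and $\|\dot v^\theta_s\|_p\le(1+o(1))\kappa_p/(2(t-s))$. The factor $1+o(1)$, as $\theta\to0$, accounts for the change of reference measure in (3).

On $[t/2,t]$, integrate by parts in $s$. The boundary terms total at most $\|g_\theta\|_\infty$, and $\|\dot u_s\|_1\le\sqrt e\,\kappa_p/s$.

The two time integrals each contribute at most $(1+o(1))\,\delta\sqrt e\,\kappa_p(\log2)/2$. So the modulus of the second term has limit superior at most
$$\delta\big(1+\sqrt e\,(\log2)\sqrt{1+\beta}\big).$$

**The first term of (5).** By the energy identity, $\nabla u\in L^2(ds\,d\pi)$, and $\nabla v^\theta$ is bounded in this space. Since $v^\theta\to v:=v^0$ in $L^2(ds\,d\pi)$, the gradients converge weakly. The first term therefore tends to $\iint g\nabla u\cdot\nabla v$. Now
$$\frac d{ds}\int u\log u\,d\pi=-\int\frac{|\nabla u|^2}u\,d\pi,\qquad\frac d{ds}\int uv^2d\pi=2\int u|\nabla v|^2d\pi .$$
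These computations are valid because $\log u$, $v^2$ and $uv$ belong to $\mathbb H$ for $0<s<t$. They give $\iint|\nabla u|^2/u\le\beta$ and $\iint u|\nabla v|^2\le1/8$. By Cauchy–Schwarz, the limit has modulus at most $\delta\sqrt{\beta/8}$.

Since $\sqrt e\log2+8^{-1/2}<3/2$, this proves (4). ∎

## 6. Proof of Theorem 3

Each coordinate will have two plateaus separated by a thin wall, whose height is set by the data. Three coordinates are rarely inside their walls at once. This lets a bounded loss control order $\beta$ walls independently.

**Construction.** Let $k$ be an odd integer in $[\beta/4,\beta/2]$, and put
$$H=\beta/8,\qquad\varepsilon=e^{-H}/2,\qquad\kappa=\min\{n^{-1/2},H/n\}.$$
The box is $[-1,1]^k$, and $\nu$ is uniform on $\{\pm1\}^k$. Define
$$U_a(x)=(\log2)\mathbf 1_{x>\varepsilon}+(H+a)\mathbf 1_{|x|\le\varepsilon},\qquad\chi(x)=2\cdot\mathbf 1_{x>\varepsilon}-1 .$$
Let $\mathcal N$ be the closed set where at least three coordinates lie in $[-\varepsilon,\varepsilon]$. Set
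$$\beta\tilde\ell(w,z)=\mathbf 1_{w\notin\mathcal N}\sum_jU_{n\kappa z_j}(w_j),\qquad\ell(w,z)=\mathbf 1\Big\{\sum_jz_j\chi(w_j)<0\Big\}.$$
Then $0\le\beta\tilde\ell\le k\log2+4H\le\beta$. By Lemma 5(ii), mollifying $\tilde\ell$ changes the gap arbitrarily little, so we may work with this nonsmooth loss.

Up to a constant, the potential is $\mathbf 1_{w\notin\mathcal N}\sum_jU_{a_j}(w_j)$, where $a_j=\kappa\sum_iZ_{ij}\in[-H,H]$. We first study the *product process*, whose potential omits the factor $\mathbf 1_{w\notin\mathcal N}$.

**Step 1: one coordinate.** For the diffusion on $[-1,1]$ with potential $U_a$ and uniform start, let $m(a)=\int_0^\infty e^{-t}\,\mathbb E\chi(X_t)\,dt$. Then $m=\frac12\int y\,dx-1$, where $y$ solves the resolvent equation. That is, $y-y''=\chi+1$ on each of the three intervals, $y$ and $e^{-U_a}y'$ are continuous, and $y'(\pm1)=0$.

Write $\alpha=2\varepsilon e^{-a}\le1$, $c_1=\cosh(1-\varepsilon)$ and $s_1=\sinh(1-\varepsilon)$. On the left interval $y=A\cosh(x+1)$, and on the right interval $y=2-B\cosh(1-x)$. Solving across the wall, the value and flux at $x=\varepsilon$ are $AY$ and $AI$, where
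$$Y=c_1\cosh2\varepsilon+\frac{s_1}\alpha\sinh2\varepsilon,\qquad I=\alpha c_1\sinh2\varepsilon+s_1\cosh2\varepsilon .$$
Matching gives $AY=2-Bc_1$ and $AI=Bs_1/2$. Integrating $y$ then gives
$$m(a)=-\varepsilon+\frac{s_1-2I+(I-s_1)/\alpha}{Y+2Ic_1/s_1}.$$
Up to errors $O(\varepsilon(1+e^a))$, the numerator is $-\sinh1$ and the denominator is $3\cosh1+e^a\sinh1$. The $a$-derivatives of the errors obey the same bound. Hence, uniformly for $|a|\le H$,
$$m'(a)=\frac{e^a}{(e^a+3\coth1)^2}+O(\varepsilon).$$

For the product process put $\rho_t=\mathbb E[Z_{11}\chi(W_{t,1})]$. Let $a'=\kappa\sum_{i\ge2}Z_{i1}$. Chebyshev's inequality gives $\mathbb P(|a'|\le2)\ge3/4$. So for large $\beta$,
$$\int_0^\infty e^{-t}\rho_t\,dt=\tfrac12\mathbb E[m(a'+\kappa)-m(a'-\kappa)]\ge c\kappa .$$
Since $\int_0^\infty e^{-t}(1+t)\,dt=2$, we can fix $t$ with
$$\rho_t\ge c\kappa(1+t).\tag6$$

**Step 2: the gap of the product process.** The population risk is $1/2$ at every $w$. For fixed $i$, the signs $Z_{ij}\chi(W_{t,j})$, $j\le k$, are independent with mean $\rho_t$. The probability that $k$ independent signs of mean $\rho$ have a positive sum has $\rho$-derivative
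$$\frac k2\binom{k-1}{(k-1)/2}\Big(\frac{1-\rho^2}4\Big)^{(k-1)/2}.$$
This is nonnegative, and at least $c\sqrt k$ for $0\le\rho\le k^{-1/2}$. The gap of the product process therefore satisfies
$$\mathrm{gen}^\circ\ge c\min\{1,\sqrt k\rho_t\}\ge c\rho_t.\tag7$$

**Step 3: comparison with the true process.** We use two standard facts about symmetric diffusions [18, §§2.1, 4.2, 4.4].

- Two diffusions whose potentials agree off a closed set have the same law when killed on that set.
- Let $\pi$ be the stationary law, let $\sigma_K$ be the hitting time of a compact set $K$, and let $u\ge1$ near $K$. Then
$$\mathbb P_\pi(\sigma_K\le t)\le e\,\mathbb E_\pi e^{-\sigma_K/t}\le e\int(u^2+t|\nabla u|^2)\,d\pi .$$

Fix $a\in[-H-1,H+1]^k$ and three coordinates of the product process. Their stationary density is at most $C$ everywhere, and at least $c$ off the walls. They start with some coordinate in a wall with probability at most $3\varepsilon$.

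Apply the second fact to $K=[-\varepsilon,\varepsilon]^3$, with a cutoff $u$ supported in $[-3\varepsilon,3\varepsilon]^3$ and $|\nabla u|\le C/\varepsilon$. From the uniform start, the hitting probability is at most $C\varepsilon(1+t)$. By a union bound and the first fact, the two processes have time-$t$ laws within total variation distance $C\beta^3\varepsilon(1+t)$.

This error does not decrease with $n$, so we also bound its derivative. Let $E_z(a)$ be the difference between the two values of $\mathbb E\,\ell(W_t,z)$. Fix $a\in[-H,H]^k$ and $v\in[-1,1]^k$. Both potentials have oscillation at most $\beta^2$. Replacing $a$ by $a+\theta v$ changes them by at most $k|\theta|$.

By Lemma 5, $E_z(a+\theta v)$ is holomorphic and bounded by $Ce^{\beta^2}$ on $|\theta|<1/(4k)$. For real $\theta$ it is bounded by $C\beta^3\varepsilon(1+t)$. Lemma 6 gives
$$|\partial_vE_z(a)|\le C\beta^6\varepsilon(1+t).$$
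Resampling one data point moves each $a_j$ by at most $2\kappa$. By (1) and (6),
$$|\mathrm{gen}-\mathrm{gen}^\circ|\le C\beta^6\varepsilon\kappa(1+t)\le C\beta^6e^{-\beta/8}\rho_t .$$
For large $\beta$, (7) now yields $\mathrm{gen}\ge\mathrm{gen}^\circ/2\ge c\min\{1,\sqrt k\,\kappa\}$, which is the claimed bound. ∎

## 7. Proof of Theorem 4

Put
$$h_k=\eta_k/\beta,\quad t_k=\sum_{i\le k}h_i,\quad G^2=\beta^4L^4+\beta^2M^2d,\quad q_k=G^2\sum_{i\le k}h_i^2 .$$
Then $q_N=q$, and every step satisfies $h(\beta^2L^2+\beta Md)\le1$.

Let $S'$ replace $Z_i$ by $Z_i'$, and put $g=\tilde\ell(\cdot,Z_i')-\tilde\ell(\cdot,Z_i)$, so $|g|\le1$. Call SGLD with potentials $V_j+\theta g$ the *$\theta$-chain*. The $0$-chain is SGLD on $S$. The $(\beta/n)$-chain has the same mean drift as SGLD on $S'$.

**Step 1: the $(\beta/n)$-chain is close to SGLD on $S'$.** The first-order terms of Gaussian mixtures with equal means cancel, as exploited for SGLD in [19].

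Fix the current point and standardize the next increment. Relative to a standard Gaussian $\xi$, the two transition densities are $p=\frac1n\sum_jE_{u_j}$ and $p'=\frac1n\sum_jE_{u_j'}$, where $E_u=e^{u\cdot\xi-|u|^2/2}$. With $r=\beta L\sqrt h\le1$,
$$|u_j|,|u_j'|\le Cr,\qquad\sum_j(u_j-u_j')=0,\qquad\sum_j|u_j-u'_j|\le Cr .$$
The derivative of $E_u-u\cdot\xi$ in a unit direction $v$ is $(v\cdot\xi)(E_u-1)-(v\cdot u)E_u$. For $|u|\le Cr$ its $L^4$ norm is $O(r)$. Hence $\|p-p'\|_4\le Cr^2/n$.

Jensen's inequality gives $\|1/p\|_2\le C$. So the one-step $\chi^2$-divergence, and hence the KL divergence, is at most $Cr^4/n^2$. By the chain rule and Pinsker's inequality, the final laws are within $C\sqrt q/n$ in total variation.

It remains to bound the $\theta$-derivative of the $\theta$-chain at each $\theta_0\in[0,\beta/n]$. Set $V=V_S+\theta_0g$, so that $0\le V-R\le\beta$. Let $\pi=e^{-V}dw$, which may have infinite mass. In Steps 2 and 3, $\theta$ is complex with $|\theta-\theta_0|<1/4$, and $T_t=T_t^{(\theta-\theta_0)g}$.

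**Step 2: the local error.** Let $Y_s=x+\sqrt2B_s$, $b_j=-\nabla(V_j+\theta g)/\sqrt2$ and $b=\frac1n\sum_jb_j$. With bilinear dot products, define
$$\mathcal E^j_s=e^{b_j(x)\cdot B_s-s\,b_j(x)\cdot b_j(x)/2},\qquad\mathcal E_s=\exp\Big(\int_0^sb(Y_r)\cdot dB_r-\frac12\int_0^s(b\cdot b)(Y_r)\,dr\Big).$$
For bounded $\varphi\in L^2(\pi)$ and real $\theta$, Girsanov's theorem expresses the SGLD kernel and the semigroup as
$$K_h\varphi(x)=\frac1n\sum_j\mathbb E[\varphi(Y_h)\mathcal E_h^j],\qquad T_h\varphi(x)=\mathbb E[\varphi(Y_h)\mathcal E_h].$$
For complex $\theta$, the first formula defines $K_h$, and the second holds by analytic continuation.

We have
$$\mathcal E_h-1-b(x)\cdot B_h=\int_0^h\big[(\mathcal E_s-1)b(Y_s)+b(Y_s)-b(x)\big]\cdot dB_s .$$
Here $|b|\le C\beta L$, $\mathbb E|\mathcal E_s-1|^2\le C\beta^2L^2s$ and $\mathbb E|b(Y_s)-b(x)|^2\le C\beta^2M^2sd$. By the Itô isometry, the left side has $L^2$ norm at most $CGh$. The same holds for $\mathcal E^j_h-1-b_j(x)\cdot B_h$.

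The linear terms cancel on averaging over $j$. Thus $\frac1n\sum_j\mathcal E^j_h-\mathcal E_h$ has mean zero and $L^2$ norm at most $CGh$. Consequently
$$\|(K_h-T_h)\varphi\|^2\le CG^2h^2\int\mathrm{Var}\,\varphi(x+\sqrt2B_h)\,\pi(dx).$$
Since $\Delta e^{-V}\le C(\beta^2L^2+\beta Md)e^{-V}$, we have $e^{h\Delta}e^{-V}\le Ce^{-V}$. Bound the variance either by the second moment or by the Gaussian Poincaré inequality. This gives
$$\|(K_h-T_h)\varphi\|\le CGh\min\{\|\varphi\|,\sqrt h\,\|\nabla\varphi\|\},$$
which extends to all of $L^2(\pi)$ by truncation. By Lemma 5, for a universal $C_1$ and all $t\ge0$,
$$\|(K_h-T_h)T_t\varphi\|\le C_1Gh^{3/2}(t+h)^{-1/2}\|\varphi\|.\tag8$$

**Step 3: summing the errors.** Put $v_N=e_{N+1}=\varphi$, $v_{k-1}=K_{h_k}v_k$ and $e_k=(K_{h_k}-T_{h_k})v_k$. By backward induction, $v_k=\sum_{j=k+1}^{N+1}T_{t_{j-1}-t_k}e_j$. So (8) gives
$$\|e_k\|\le C_1\sum_{m=k}^N\frac{Gh_k^{3/2}}{\sqrt{t_m-t_{k-1}}}\|e_{m+1}\|.\tag9$$

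As $k$ increases, $\sqrt{h_k}$ is nonincreasing and $(t_m-t_{k-1})^{-1/2}$ is increasing. Apply Chebyshev's sum inequality with weights $h_k$. With all sums over $a<k\le m$,
$$\sum\frac{Gh_k^{3/2}}{\sqrt{t_m-t_{k-1}}}\le\frac{G\sum h_k^{3/2}}{t_m-t_a}\sum\frac{h_k}{\sqrt{t_m-t_{k-1}}}\le2\sqrt{q_m-q_a}.$$
The last step uses Cauchy–Schwarz for the first sum and the bound $2\sqrt{t_m-t_a}$ for the second. Writing $e^{-Ax}=\int_x^\infty Ae^{-Ay}dy$, we deduce
$$\sum_{k\le m}\frac{Gh_k^{3/2}\,e^{-A(q_m-q_{k-1})}}{\sqrt{t_m-t_{k-1}}}\le\int_0^\infty2\sqrt y\,Ae^{-Ay}dy\le\frac2{\sqrt A}.$$

Take $A=16C_1^2$ and $X=\sum_{k\le N}e^{Aq_{k-1}}\|e_k\|$. Then (9) gives $X\le\frac12(X+e^{Aq}\|\varphi\|)$. Therefore, for all $k$,
$$\|v_k\|\le Ce^{Aq}\|\varphi\|.\tag{10}$$

**Step 4: proof of (a).** For $|\varphi|\le1$, let $F(\theta)=\int e^{-R}v_0\,dw$. This function is holomorphic. For real $\theta$ it is an expectation of $\varphi$, so $|F|\le1$.

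We have $\|\varphi\|\le1$ and $\int e^{-2R+V}dw\le e^\beta$. Cauchy–Schwarz and (10) give $|F|\le Ce^{\beta/2+Aq}$ on the disc $|\theta-\theta_0|<1/4$. Lemma 6 yields $|F'(\theta_0)|\le C(\beta+q)$. Integrate over $[0,\beta/n]$ and add the error from Step 1.

**Step 5: proof of (b).** Condition on $W_0=w_0$. The laws of $W_1$ under $S$ and $S'$ differ by at most $1/n$. At this cost, start all chains at step 1 from the same density $p_1$. It is a Gaussian mixture, so $p_1\le h_1^{-d/2}$.

Put $s=\tau/\eta_1\ge1$. For real $\theta$ in the disc,
$$\mathbb E|W_N-w_0|^2\le C(\beta^2L^2t_N^2+d\,t_N)\le\varrho^2,\qquad\varrho:=Cs\sqrt{d\,h_1}.$$
Let $A_0$ be the ball of radius $\varrho$ about $w_0$. For $m\ge1$, let $A_m$ be the shell between radii $2^{m-1}\varrho$ and $2^m\varrho$. Its volume is at most $(C2^m\varrho/\sqrt d)^d$, so $\|p_1\|_\infty\mathrm{vol}(A_m)\le(C2^ms)^d$.

Let $F_m(\theta)=\int p_1v_1\,dw$ for the terminal function $\varphi\mathbf 1_{A_m}$, where $|\varphi|\le1$. For real $\theta$, Markov's inequality gives $|F_m|\le4^{1-m}$. On the disc, (10) gives $|F_m|\le Ce^{\beta/2+Aq}(C2^ms)^{d/2}$. By Lemma 6,
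$$|F_m'(\theta_0)|\le C4^{-m}\big(\beta+q+d\log(1+s)+md\big).$$
Integrate over $\theta_0\in[0,\beta/n]$, sum over $m$, and add the errors $1/n$ and $C\sqrt q/n$. ∎

## References

1. W. Liu, G. Yu, L. Wang, R. Liao. An information-theoretic framework for out-of-distribution generalization with applications to stochastic gradient Langevin dynamics. arXiv:2403.19895.
2. R. Agrawal, T. Horel. Optimal bounds between $f$-divergences and integral probability metrics. JMLR, 2021.
3. J. Birrell, P. Dupuis, M. Katsoulakis, Y. Pantazis, L. Rey-Bellet. $(f,\Gamma)$-divergences. JMLR, 2022.
4. G. Aminian, Y. Bu, G. Wornell, M. Rodrigues. Tighter expected generalization error bounds via convexity of information measures. arXiv:2202.12150.
5. Y. Chu, M. Raginsky. A unified framework for information-theoretic generalization bounds. arXiv:2305.11042.
6. Y. Liu, Y. Fan, D. Gündüz. Tighter information-theoretic generalization bounds via a novel class of change of measure inequalities. arXiv:2602.07999.
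7. B. Kulynych, S. Asoodeh. Integral probability boundaries. arXiv:2610.38036.
8. O. Bousquet, A. Elisseeff. Stability and generalization. JMLR, 2002.
9. W. Mou, L. Wang, X. Zhai, K. Zheng. Generalization bounds of SGLD for non-convex learning: two theoretical viewpoints. arXiv:1707.05947.
10. J. Li, X. Luo, M. Qiao. On generalization error bounds of noisy gradient methods for non-convex learning. arXiv:1902.00621.
11. I. Harel, Y. Wolanowsky, G. Vardi, N. Srebro, D. Soudry. Temperature is all you need for generalization in Langevin dynamics and other Markov processes. arXiv:2505.19087.
12. A. Xu, M. Raginsky. Information-theoretic analysis of generalization capability of learning algorithms. arXiv:1705.07809.
13. T. Farghly, P. Rebeschini. Time-independent generalization bounds for SGLD in non-convex settings. arXiv:2111.12876.
14. F. Futami, M. Fujisawa. Time-independent information-theoretic generalization bounds for SGLD. arXiv:2311.01046.
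15. M. R. Sampford. Some inequalities on Mill's ratio and related functions. Ann. Math. Statist. 24, 1953.
16. Z.-Q. Chen, Z. Qian, Y. Hu, W. Zheng. Stability and approximations of symmetric diffusion semigroups and kernels. J. Funct. Anal. 152, 1998.
17. V. A. Liskevich, M. A. Perelmuter. Analyticity of sub-Markovian semigroups. Proc. Amer. Math. Soc. 123, 1995.
18. M. Fukushima, Y. Oshima, M. Takeda. *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.
19. A. Das, D. Nagaraj, A. Raj. Utilising the CLT structure in stochastic gradient based sampling. COLT, 2023.
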